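\documentclass[conference]{IEEEtran}

\usepackage{cite}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\SNR}{\mathsf{SNR}}
\newcommand{\INR}{\mathsf{INR}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\RHK}{\mathcal{R}_{\mathrm{HK}}}

\begin{document}

\title{On the Capacity of the $K$-User Cyclic Gaussian Interference
Channel to Within Two-Thirds of a Bit}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\begin{abstract}
This paper approximates the capacity region of the complex $K$-user
cyclic Gaussian interference channel, in which every receiver hears one
neighboring transmitter in addition to its own. Zhou and Yu obtained a
gap of two bits in the weak interference regime, and Etkin, Tse and Wang
obtained a gap of one bit for $K=2$. This paper proves that the
Han-Kobayashi scheme with Gaussian codebooks and no power control is
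within $\log_2\frac{\ee}{\ee-1}<0.662$ bit of the capacity region for
every $K\ge2$ and all channel parameters. The result covers the mixed
interference regime and improves the one-bit theorem for two users. It
rests on a new outer bound that assigns a power split to an arbitrary
code. Further, for every $K$, the worst-case gap of this scheme is shown
to be exactly the worst-case loss of a white Gaussian input on an additive
noise channel. The bounds of Zamir and Erez place this loss between
$0.530$ bit and one bit per complex sample. Their upper bound is lowered
here to $0.662$ bit.
\end{abstract}

\section{Introduction}

In an interference channel, several transmitters send independent
messages over a common medium, each to a different receiver. With
Gaussian noise and two users, the capacity region is known under strong
interference \cite{HK1981,Sato}, and the sum capacity is known when the
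interference is weak enough to be treated as noise
\cite{VVV,Khandani,Shang}. For general parameters one relies on
approximations.

The standard inner bound is that of Han and Kobayashi \cite{HK1981},
later simplified by Chong et al.\ \cite{Chong}. Each message is divided
into a common part, which the unintended receiver may decode, and a
private part, which that receiver treats as noise. Etkin, Tse and Wang
\cite{ETW} placed the private signal at the noise level of the unintended
receiver, and proved that this choice loses at most one bit per user on
every two-user channel. Telatar and Tse \cite{TT} extended the
approximation to a wider class of channels. Sharper outer bounds have
since been found in particular situations, for instance by Nam \cite{Nam}
for moderate interference and by Polyanskiy and Wu \cite{PW} near the
corner points. To the best of our knowledge, however, one bit has remained
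the smallest gap proved for the whole region and all parameters.

The cyclic channel is a $K$-user extension in which transmitter $i$
disturbs receiver $i-1$ and no other. It comes from the soft handoff model
of cellular networks \cite{Somekh}. Zhou and Yu \cite{ZY} found its
capacity region under strong interference, and showed that the
Etkin-Tse-Wang split has a gap of at most two bits under weak
interference. The journal version of their work \cite{ZYj} lowers the gap
to $1\frac12$ bits for $K=3$. Both papers leave the mixed regime open.

A seemingly different approximation problem was considered by Zamir and
Erez \cite{ZE}. They asked how much of the capacity of a point-to-point
channel with arbitrary additive noise can be lost by using a white
Gaussian input. Let $\Delta$ be the largest such loss per complex sample;
the formal definition is (\ref{Delta}) below. In these units, they proved
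that the loss is at most one bit, and that colored Gaussian noise can
cause a loss approaching $(\log_2\ee)/\ee>0.530$ bit.

This paper shows that the two problems have the same answer. Its
contributions are the following.
\begin{itemize}
\item For every $K\ge2$ and all channel parameters, the Gaussian
Han-Kobayashi region without power control is within $\Delta$ of the
capacity region (Theorem~\ref{gap_theo}).
\item $\Delta$ is less than $0.662$ bit (Theorem~\ref{Delta_theo}).
\item For no $K\ge2$ can $\Delta$ be replaced by a smaller constant in the
first statement (Theorem~\ref{tight_theo}).
\end{itemize}
In addition, the fixed Etkin-Tse-Wang split is shown to be within one bit
for every $K$ and in every regime (Theorem~\ref{etw_theo}). The outer
bounds of \cite{ETW,ZY} are shown to be loose by a full bit on some
channels (Section~\ref{sym_sec}), so a new converse is necessary for any
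gap below one bit.

The central step is to read a power split off an arbitrary code. The
entropy power of a codebook observed in Gaussian noise is a concave
function of the signal-to-noise ratio, by Costa's inequality
\cite{CostaEPI}. We draw the tangent to this function at the
interference-to-noise ratio. Its intercept defines a common rate, and its
slope defines a private power. With these choices, the rates of the code
satisfy the Han-Kobayashi constraints up to small constants, and no
Fourier-Motzkin elimination is needed. The use of this concavity in
interference channel converses is due to Costa \cite{CostaIC}; see also
\cite{PW}, and \cite{Bustin} for the related estimation-theoretic
approach. The side information in our proofs consists of noisy copies of
the signal, as in \cite{ETW,TT}, and of the interference, as in
\cite{Nam}. Here its noise level is varied continuously, and the resulting
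differential inequality is integrated.

\section{Channel Model}

Let $K\ge2$, and read all user indices modulo $K$. Receiver $i$ observes
\begin{equation}
Y_i=h_{i,i}X_i+h_{i+1,i}X_{i+1}+Z_i,
\end{equation}
where the gains are complex and the noise $Z_i\sim\mathcal{CN}(0,1)$ is
independent across time and of the inputs. The messages are independent
and uniform, and each codeword of length $n$ satisfies $\|x\|^2\le n$.
General powers and noise variances can be absorbed into the gains. As in
\cite{ZY}, write
\begin{equation}
\SNR_i=|h_{i,i}|^2,\qquad \INR_i=|h_{i,i-1}|^2 .
\end{equation}
The interference is weak if $\INR_i\le\SNR_i$ for all $i$, strong if
$\INR_i\ge\SNR_i$ for all $i$, and mixed otherwise. The case $K=2$ is the
general two-user Gaussian interference channel.

The capacity region $\mathcal{C}$ is the closure of the set of rate tuples
that can be attained with vanishing average error probability. A region
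$\mathcal{R}\subseteq\mathcal{C}$ is {\em within $\delta$} of the capacity
region if
\begin{equation}
\big((R_1-\delta)^+,\cdots,(R_K-\delta)^+\big)\in\mathcal{R}
\end{equation}
for every $(R_1,\cdots,R_K)\in\mathcal{C}$, where $x^+=\max\{x,0\}$.

Logarithms are natural unless a base is shown, so one bit is $\log2$. The
symbols $Z,Z',Z''$ denote $\mathcal{CN}(0,I_n)$ vectors that are
independent of each other and of all other variables.

\section{Within Two-Thirds of a Bit of the Capacity Region in All
Interference Regimes}

The inner and outer bounds of this section share two parameters per user:
a private power $p_i\in[0,1]$ and a budget $T_i\ge0$ for the common rate.
Given $\mathbf{p}=(p_1,\cdots,p_K)$, let
\begin{equation}
\nu_i=1+p_{i+1}\INR_{i+1}
\end{equation}
be the power of the noise plus the private interference at receiver $i$.
For Gaussian inputs, the four mutual informations used in \cite{ZY} are
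\begin{align}
a_i&=\log\left(1+\frac{p_i\SNR_i}{\nu_i}\right),\\
d_i&=\log\left(1+\frac{\SNR_i}{\nu_i}\right),\\
e_i&=\log\frac{1+\INR_{i+1}+p_i\SNR_i}{\nu_i},\\
g_i&=\log\frac{1+\INR_{i+1}+\SNR_i}{\nu_i}.
\end{align}

\subsection{Achievable Rate Region}

\begin{theo}\label{inner_theo}
Let $\RHK(\mathbf{p})$ be the set of nonnegative tuples
$(R_1,\cdots,R_K)$ for which there exist $T_1,\cdots,T_K\ge0$ such that,
for every $i$ with $R_i>0$,
\begin{align}
R_i-T_i&\le a_i,\label{in_a}\\
R_i&\le d_i,\label{in_d}\\
R_i-T_i+T_{i+1}&\le e_i,\label{in_e}\\
R_i+T_{i+1}&\le g_i.\label{in_g}
\end{align}
Then $\RHK=\bigcup_{\mathbf{p}\in[0,1]^K}\RHK(\mathbf{p})$ is contained in
$\mathcal{C}$.
\end{theo}

\begin{IEEEproof}
Since $\mathcal{C}$ is closed, we may lower each positive rate slightly
and assume that its four constraints are strict. By continuity we may then
assume that $0<p_i<1$, and that the constraints remain strict when all
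transmit powers are multiplied by some $\theta<1$.

Give user $i$ the common rate $C_i=\min\{T_i,R_i\}$ and the private rate
$R_i-C_i$. A message of rate zero takes a single value. Draw common
codewords $W_i(c)$ with i.i.d.\ $\mathcal{CN}(0,\theta(1-p_i))$ entries.
For each pair $(c,u)$ of a common and a private message, form $X_i(c,u)$
by adding to $W_i(c)$ an independent vector with i.i.d.\
$\mathcal{CN}(0,\theta p_i)$ entries. A codeword that violates the power
constraint is replaced by zero when it is sent, an event of vanishing
probability.

A receiver with $R_i=0$ makes no error. Any other receiver looks for the
unique $(c,u)$ such that $(W_i(c),X_i(c,u),W_{i+1}(c'),Y_i)$ is jointly
typical for some $c'$. The transmitted triple passes this test with
probability tending to one. We apply the packing lemma \cite{EGK} to the
competing triples.

Triples with a wrong $c$ are ruled out if
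\begin{align*}
R_i&<I(X_i;Y_i|W_{i+1}),\\
R_i+C_{i+1}&<I(X_i,W_{i+1};Y_i),
\end{align*}
for a correct and a wrong $c'$, respectively. These conditions follow from
(\ref{in_d}) and (\ref{in_g}), because $C_{i+1}\le T_{i+1}$. Triples with
the correct $c$ and a wrong $u$ exist only if $R_i>C_i$, in which case
$C_i=T_i$. They are ruled out if
\begin{align*}
R_i-C_i&<I(X_i;Y_i|W_i,W_{i+1}),\\
R_i-C_i+C_{i+1}&<I(X_i,W_{i+1};Y_i|W_i),
\end{align*}
and these conditions then follow from (\ref{in_a}) and (\ref{in_e}).
\end{IEEEproof}

The code above is the superposition code of \cite{Chong}. The point to
note is that $T_i$ may exceed $R_i$. Requiring $T_i\le R_i$ would produce
constraints such as $R_i\le a_i+e_{i-1}$, which account for the second bit
of the gap in \cite{ZY,ZYj}. Such single-rate constraints were removed by
time-sharing in \cite{Chong} for $K=2$ and in \cite{ZYj} for $K=3$.

\subsection{Entropy of a Sum of Independent Vectors}

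All random vectors below take values in $\mathbb{C}^n$ and have finite
second moments. The entropy power of $X$ is
$N(X)=\frac{1}{\pi\ee}\exp(h(X)/n)$. By the maximum entropy property of
the Gaussian distribution, $N(X)\le\frac1n\E\|X-\E X\|^2$. For $s\ge0$,
define
\begin{align}
F_X(s)&=N(\sqrt sX+Z)=\ee^{I(X;\sqrt sX+Z)/n},\\
m_X(s)&=\tfrac1n\E\big\|X-\E[X|\sqrt sX+Z]\big\|^2 .
\end{align}
Then $F_{cX}(s)=F_X(|c|^2s)$ for $c\in\mathbb{C}$, and
\begin{equation}\label{F_range}
1=F_X(0)\le F_X(s)\le1+\tfrac sn\E\|X\|^2 .
\end{equation}

Two published results are used. The first is the identity
$\frac{d}{ds}I(X;\sqrt sX+Z)=n\,m_X(s)$ of Guo, Shamai and Verd\'u
\cite{GSV}, which gives
\begin{equation}\label{immse}
F_X'(s)=F_X(s)\,m_X(s),\qquad s>0.
\end{equation}
As $m_X$ is bounded, $F_X$ is Lipschitz on bounded intervals. The second
is Costa's theorem \cite{CostaEPI} that $\phi(t)=N(X+\sqrt tZ)$ is concave
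on $t>0$. The map $s\mapsto s\phi(1/s)$ is then concave as well, and it
equals $F_X(s)$. Hence $F_X$ is concave on $[0,\infty)$.

The constant in our main result is
\begin{equation}\label{Delta}
\Delta=\sup\frac1n\big[h(A+B)-h(A+Z)\big].
\end{equation}
The supremum is over all $n\ge1$ and all independent $A,B$ with
$\E\|B\|^2\le n$ and $h(A+B)>-\infty$. When $h(A)$ is finite, the bracket
equals $I(B;A+B)-I(Z;A+Z)$. This is the advantage of the input $B$ over a
white Gaussian input on the channel with additive noise $A$, the quantity
studied in \cite{ZE}.

\begin{lem}\label{genie_lem}
Let $A$ and $B$ be independent with $h(A+B)>-\infty$. For all $s,t\ge0$,
\begin{equation}
N(A+B)\le F_A(s)F_B(t)\big(m_A(s)+m_B(t)\big).
\end{equation}
\end{lem}

\begin{IEEEproof}
Let $U=\sqrt sA+Z'$ and $V=\sqrt tB+Z''$, and write
\begin{equation*}
h(A+B)=I(A+B;U,V)+h(A+B|U,V).
\end{equation*}
The first term is at most $I(A,B;U,V)=n\log(F_A(s)F_B(t))$. The second is
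at most the entropy of
\begin{equation*}
(A-\E[A|U])+(B-\E[B|V]).
\end{equation*}
The two summands are independent and have zero mean, so this entropy is at
most $n\log\big(\pi\ee(m_A(s)+m_B(t))\big)$.
\end{IEEEproof}

Since $m_A(1)\le1$, the single choice $s=1$, $t=0$ recovers the bound
$\Delta\le\log2$ of \cite{ZE}. Using all $s\in(0,1]$ together gives more.

\begin{theo}\label{Delta_theo}
The constant $\Delta$ satisfies
\begin{equation}
\frac1\ee\le\Delta\le\log\frac{\ee}{\ee-1}.
\end{equation}
In bits, it lies between $0.530$ and $0.662$.
\end{theo}

\begin{IEEEproof}
Let $A,B$ be as in (\ref{Delta}). Then $m_B(0)\le1$, so
Lemma~\ref{genie_lem} with $t=0$ and (\ref{immse}) give
\begin{equation*}
N(A+B)\le F_A'(s)+F_A(s),\qquad s>0.
\end{equation*}
After multiplication by $\ee^s$, the right side becomes the derivative of
$\ee^sF_A(s)$. Integrating over $[0,1]$ yields
\begin{equation}
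(\ee-1)N(A+B)\le\ee\,N(A+Z)-1,
\end{equation}
which proves the upper bound.

The lower bound is the water-filling loss found in \cite{ZE}. Let $B$ have
i.i.d.\ $\mathcal{CN}(0,n/k)$ entries in $k$ coordinates, let $A$ have
i.i.d.\ $\mathcal{CN}(0,v)$ entries in the other $n-k$, and let all
remaining entries be zero. Then
\begin{equation*}
h(A+B)-h(A+Z)=k\log\frac nk+(n-k)\log\frac{v}{1+v}.
\end{equation*}
Divide by $n$, and let $v\to\infty$ and $k/n\to1/\ee$.
\end{IEEEproof}

The converse uses these inequalities in the following form.

\begin{lem}\label{sum_lem}
Let $A$ and $B$ be independent with $h(A+B)>-\infty$, and let $u,v\ge0$.
Suppose that $F_A(s)\le\ee^{\tau}(1+us)$ for all $s\ge0$.
\begin{enumerate}
\item[(a)] If $\E\|B\|^2\le nv$, then
\begin{equation*}
N(A+B)\le\ee^{\tau+\Delta}(u+v).
\end{equation*}
\item[(b)] If $F_B(s)\le\ee^{\tau'}(1+vs)$ for all $s\ge0$, then
\begin{equation*}
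N(A+B)\le\ee^{\tau+\tau'}(\sqrt u+\sqrt v)^2 .
\end{equation*}
\end{enumerate}
\end{lem}

\begin{IEEEproof}
(a) For $v>0$, apply (\ref{Delta}) to $A/\sqrt v$ and $B/\sqrt v$. This
gives $N(A+B)\le\ee^\Delta vF_A(1/v)\le\ee^{\tau+\Delta}(v+u)$. The case
$v=0$ follows by taking a limit.

(b) Lemma~\ref{genie_lem} with $t=s$ and (\ref{immse}) give
$N(A+B)\le(F_AF_B)'(s)$ for all $s>0$. Integrating from $0$ to $s$,
\begin{align*}
N(A+B)&\le\frac{F_A(s)F_B(s)}{s}\\
&\le\ee^{\tau+\tau'}\Big(\frac1s+u+v+uvs\Big).
\end{align*}
The infimum of the last factor over $s>0$ is $(\sqrt u+\sqrt v)^2$.
\end{IEEEproof}

\subsection{Capacity Region Outer Bound}

\begin{theo}\label{outer_theo}
For arbitrary channel gains and every $(R_1,\cdots,R_K)\in\mathcal{C}$,
there exist $\mathbf{p}\in[0,1]^K$ and $T_i\in[0,\log(1+\INR_i)]$ such
that, for all $i$,
\begin{align}
R_i-T_i&\le2\log\left(1+\sqrt{p_i\SNR_i/\nu_i}\right),\label{out_a}\\
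R_i&\le d_i+\Delta,\label{out_d}\\
R_i-T_i+T_{i+1}&\le e_i+\Delta,\label{out_e}\\
R_i+T_{i+1}&\le g_i.\label{out_g}
\end{align}
\end{theo}

\begin{IEEEproof}
Fix a code of length $n$, and let $X_1,\cdots,X_K$ be its transmitted
vectors. They are independent, and $\E\|X_i\|^2\le n$.

{\em Choice of the parameters}: We claim that there are $p_i$ and $T_i$ in
the stated ranges such that
\begin{equation}\label{tangent}
F_{X_i}(s)\le\ee^{T_i}(1+p_is),\qquad s\ge0,
\end{equation}
with equality at $s=\INR_i$. If $\INR_i=0$, take $T_i=0$ and $p_i=1$, and
use (\ref{F_range}). Otherwise, let $c_0+c_1s$ be the tangent to $F_{X_i}$
at $\INR_i$. By concavity it lies above $F_{X_i}$, so $c_0\ge1$. Also,
$c_1\ge0$ by (\ref{immse}), and $c_0+c_1\INR_i\le1+\INR_i$ by
(\ref{F_range}). Hence $c_1\le1$ and $c_0\le1+\INR_i$. The claim holds
with $T_i=\log c_0$ and $p_i=c_1/c_0$.

{\em The signals at receiver $i$}: Write $Y_i=D_i+S_i$, where
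\begin{equation*}
D_i=h_{i,i}X_i,\qquad S_i=h_{i+1,i}X_{i+1}+Z_i .
\end{equation*}
These vectors are independent, $h(Y_i)$ is finite, and
\begin{equation}\label{powers}
\tfrac1n\E\|D_i\|^2\le\SNR_i,\quad
\tfrac1n\E\|S_i\|^2\le1+\INR_{i+1}.
\end{equation}
From (\ref{tangent}),
\begin{equation}\label{FD}
F_{D_i}(s)\le\ee^{T_i}(1+p_i\SNR_i\,s).
\end{equation}
The vector $\sqrt sZ_i+Z$ is white Gaussian with variance $1+s$. Applying
(\ref{tangent}) to user $i+1$ therefore gives
\begin{align}
F_{S_i}(s)&=(1+s)F_{X_{i+1}}\Big(\frac{s\,\INR_{i+1}}{1+s}\Big)\nonumber\\
&\le\ee^{T_{i+1}}(1+\nu_is).\label{FS}
\end{align}
The equality case of (\ref{tangent}) shows that
$N(S_i)=F_{X_{i+1}}(\INR_{i+1})=\ee^{T_{i+1}}\nu_i$. Consequently,
\begin{equation}\label{rate}
\tfrac1nI(X_i;Y_i)=\log N(Y_i)-T_{i+1}-\log\nu_i .
\end{equation}

{\em Four bounds on the output entropy}: We have
\begin{align}
N(Y_i)&\le\ee^{T_i+T_{i+1}}\big(\sqrt{p_i\SNR_i}+\sqrt{\nu_i}\big)^2,
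\label{Na}\\
N(Y_i)&\le\ee^{T_{i+1}+\Delta}(\nu_i+\SNR_i),\label{Nd}\\
N(Y_i)&\le\ee^{T_i+\Delta}(p_i\SNR_i+1+\INR_{i+1}),\label{Ne}\\
N(Y_i)&\le\SNR_i+1+\INR_{i+1}.\label{Ng}
\end{align}
Here (\ref{Na}) is Lemma~\ref{sum_lem}(b) with (\ref{FD}) and (\ref{FS}).
Inequality (\ref{Nd}) is Lemma~\ref{sum_lem}(a) with $A=S_i$ and $B=D_i$,
using (\ref{FS}) and (\ref{powers}). Inequality (\ref{Ne}) is
Lemma~\ref{sum_lem}(a) with $A=D_i$ and $B=S_i$, using (\ref{FD}) and
(\ref{powers}). Finally, (\ref{Ng}) is the maximum entropy bound.

Substituting (\ref{Na})--(\ref{Ng}) into (\ref{rate}) gives
(\ref{out_a})--(\ref{out_g}) with $\frac1nI(X_i;Y_i)$ in place of $R_i$.
For a sequence of codes with vanishing error probability, Fano's
inequality gives $R_i\le\frac1nI(X_i;Y_i)+o(1)$. The parameters range over
a compact set on which the constraints are continuous, so we may pass to
the limit along a subsequence. The same compactness extends the conclusion
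to the closure $\mathcal{C}$.
\end{IEEEproof}

The tangent (\ref{tangent}) is an upper bound on both sides of $\INR_i$.
For this reason the proof never compares $\SNR_i$ with $\INR_i$, and the
weak, mixed and strong regimes are handled together.

\subsection{Capacity Region to Within Two-Thirds of a Bit}

\begin{theo}\label{gap_theo}
For every $K\ge2$ and arbitrary channel gains, $\RHK$ is within $\Delta$
of the capacity region. In particular, it is within
$\log_2\frac{\ee}{\ee-1}<0.662$ bit.
\end{theo}

\begin{IEEEproof}
Let $(R_1,\cdots,R_K)\in\mathcal{C}$, and take $\mathbf{p}$ and $T_i$ from
Theorem~\ref{outer_theo}. Set
\begin{equation*}
R_i'=(R_i-\Delta)^+,\qquad T_i'=T_i+\Delta .
\end{equation*}
Since $(1+\sqrt x)^2\le2(1+x)$, the right side of (\ref{out_a}) is at most
$a_i+\log2$. By Theorem~\ref{Delta_theo}, $2\Delta\ge2/\ee>\log2$. Thus,
whenever $R_i'>0$,
\begin{align*}
R_i'-T_i'&=R_i-T_i-2\Delta\le a_i,\\
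R_i'&=R_i-\Delta\le d_i,\\
R_i'-T_i'+T_{i+1}'&=R_i-T_i+T_{i+1}-\Delta\le e_i,\\
R_i'+T_{i+1}'&=R_i+T_{i+1}\le g_i .
\end{align*}
Hence $(R_1',\cdots,R_K')\in\RHK(\mathbf{p})$. The numerical value follows
from Theorem~\ref{Delta_theo}.
\end{IEEEproof}

The power split in Theorem~\ref{gap_theo} depends on the rate tuple being
approximated. If one keeps the fixed split used in \cite{ZY}, the gap of
two bits can still be halved, and the restriction to weak interference can
be dropped.

\begin{theo}\label{etw_theo}
Let $p_i=1/\max\{1,\INR_i\}$. For every $K\ge2$ and arbitrary channel
gains, $\RHK(\mathbf{p})$ is within one bit of the capacity region.
\end{theo}

\begin{IEEEproof}
Given a code, define $D_i$ and $S_i$ as before, but now let
$T_i=\log F_{X_i}(\INR_i)$. A user with $\SNR_i=0$ has rate zero and is
subject to no constraint. For any other user, put $s=\INR_i/\SNR_i$. Then
$F_{D_i}(s)=\ee^{T_i}$, and linear estimation gives
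\begin{equation*}
m_{D_i}(s)\le\frac{\SNR_i}{1+\INR_i}\le p_i\SNR_i .
\end{equation*}
Lemma~\ref{genie_lem} with $A=D_i$ and $t=0$ yields
\begin{align*}
N(D_i+Z_i)&\le\ee^{T_i}(p_i\SNR_i+1),\\
N(Y_i)&\le\ee^{T_i}(p_i\SNR_i+1+\INR_{i+1}).
\end{align*}
We also have $N(D_i+Z_i)\le1+\SNR_i$ and (\ref{Ng}). Insert these four
bounds into
\begin{equation*}
\tfrac1nI(X_i;Y_i)=\log N(Y_i)-T_{i+1}\le\log N(D_i+Z_i),
\end{equation*}
where the inequality comes from revealing $X_{i+1}$ to the receiver. Pass
to the limit as in Theorem~\ref{outer_theo}. Since $1\le\nu_i\le2$, the
constraints (\ref{in_a})--(\ref{in_g}) hold with $\log2$ added to each
right side. Lowering each rate to $(R_i-\log2)^+$, with $T_i$ unchanged,
gives a point of $\RHK(\mathbf{p})$.
\end{IEEEproof}

\section{Tightness of the Gap}

This section considers symmetric channels, with $\SNR_i=\SNR$ and
$\INR_i=\INR$ for all $i$. One family of such channels shows that the
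constant $\Delta$ in Theorem~\ref{gap_theo} is exact. A second shows that
the theorem cannot be derived from the outer bounds of \cite{ETW,ZY}.

\subsection{The Worst-Case Gap Equals $\Delta$}

\begin{theo}\label{tight_theo}
For every $K\ge2$ and every $0\le\delta<\Delta$, there is a symmetric
channel in the weak interference regime on which the convex hull of $\RHK$
is not within $\delta$ of the capacity region.
\end{theo}

\begin{IEEEproof}
Take $h_{i,i}=r^2$ and $h_{i+1,i}=r$ with $r\ge1$, and let
$L=\log(1+r^2)$. We show that the sum rate on $\RHK$ is at most $KL$, and
that for large $r$ all users can simultaneously attain a rate above
$L+\delta$. These two facts imply the theorem.

{\em Sum rate on $\RHK$}: Here $\nu_{i-1}=1+p_ir^2$, so
$1+r^2+p_ir^4\le(1+r^2)\nu_{i-1}$. Also, $1+r^2+r^4\le(1+r^2)^2$.
Therefore
\begin{equation*}
e_i\le L+\log\nu_{i-1}-\log\nu_i,\qquad g_i\le2L-\log\nu_i .
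\end{equation*}
If all rates are positive, summing (\ref{in_e}) around the cycle gives
$\sum_iR_i\le KL$. Otherwise, let $m,\cdots,m+l-1$ be a maximal run of
consecutive users with positive rates. Adding (\ref{in_g}) for user $m$ to
(\ref{in_e}) for the other users of the run gives
\begin{equation*}
\sum_{j=m}^{m+l-1}R_j+T_{m+l}\le(l+1)L-\log\nu_{m+l-1}.
\end{equation*}
The sum rate of the run is thus at most $(l+1)L$. Each run is preceded by
its own user of rate zero, so again $\sum_iR_i\le KL$.

{\em Choice of an input}: Fix $\delta'\in(\delta,\Delta)$, and choose $n$,
$A$ and $B$ as in (\ref{Delta}) with
\begin{equation}\label{pair}
h(A+B)-h(A+Z)>n\delta' .
\end{equation}
We may assume that $B$ takes finitely many values and that $\E\|B\|^2<n$.
To see this, first replace $A$ by $A+\eta Z'$. This does not decrease the
first entropy in (\ref{pair}). By the continuity of $F_A$, it changes the
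second by an amount that vanishes with $\eta$. So (\ref{pair}) still holds
for some $\eta>0$. Next, take finitely valued functions $B_k$ of $B$ with
$\E\|B_k\|^2<n$ and $B_k\to B$ in mean square. We have
\begin{multline*}
h(A+\eta Z'+B_k)\\
=h(\eta Z')+I(A+B_k;A+B_k+\eta Z').
\end{multline*}
Mutual information is lower semicontinuous under weak convergence of the
joint distribution. Hence (\ref{pair}) holds for the pair
$(A+\eta Z',B_k)$ when $k$ is large.

{\em Rate of this input}: Let $(A_i,B_i)$, $i=1,\cdots,K$, be independent
copies of $(A,B)$, and set $X_i=B_i+A_i/r$. For large $r$,
$\E\|X_i\|^2<n$. Use random codes whose symbols are blocks of length $n$
distributed as $X_i$, and treat interference as noise. Every user then
attains the rate $\frac1nI(X_i;Y_i)$, where
\begin{equation*}
Y_i=r^2B_i+r(A_i+B_{i+1})+(A_{i+1}+Z_i).
\end{equation*}
The conditional entropy satisfies
\begin{align*}
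h(Y_i|X_i)&=h(rB_{i+1}+A_{i+1}+Z_i)\\
&\le H(B)+h(A+Z),
\end{align*}
while the output entropy satisfies
\begin{align*}
h(Y_i)&\ge I(B_i;Y_i)+h(Y_i|B_i,A_{i+1},Z_i)\\
&=I(B_i;Y_i)+n\log r^2+h(A+B).
\end{align*}
As $r\to\infty$, $Y_i/r^2$ converges in probability to the finitely valued
vector $B_i$. Fano's inequality then gives $I(B_i;Y_i)\to H(B)$. By
(\ref{pair}),
\begin{equation*}
\tfrac1nI(X_i;Y_i)\ge\log r^2+\delta'-o(1),
\end{equation*}
which exceeds $L+\delta$ for large $r$.
\end{IEEEproof}

\subsection{Sum Capacity of the Symmetric Channel at High SNR}
\label{sym_sec}

\begin{theo}\label{sym_theo}
Fix $K\ge2$ and $\alpha\in(\frac23,1)$, and let $\INR=\SNR^\alpha$. As
$\SNR\to\infty$, the sum capacity satisfies
\begin{equation}\label{sym}
\frac{C_{sum}}{K}=\Big(1-\frac\alpha2\Big)\log\SNR-\log2+o(1).
\end{equation}
\end{theo}

\begin{IEEEproof}
Let $G=\SNR/\INR$ and $\gamma=\log(1+\SNR+\INR)$.

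{\em Achievability}: Take $p_i=1/\INR$. Then $\nu_i=2$, $a_i=\log(1+G/2)$
and $g_i=\gamma-\log2$. Set $R_i=(g_i+a_i)/2$ and $T_i=(g_i-a_i)/2\ge0$.
This rate has the form (\ref{sym}), and (\ref{in_a}) and (\ref{in_g}) hold
with equality. Both $d_i$ and $e_i$ are at least $\alpha\log\SNR-\log2$.
Since $\alpha>1-\alpha/2$, the constraints (\ref{in_d}) and (\ref{in_e})
hold for large $\SNR$.

{\em Converse}: Take the parameters of Theorem~\ref{outer_theo}, and let
$x_i=1/(1+p_i\INR)\in(0,1]$. Adding (\ref{out_g}) for user $i-1$ to
(\ref{out_a}) for user $i$ gives
\begin{align*}
R_{i-1}+R_i&\le\gamma+2\log\Big(\sqrt{x_i}+\sqrt{G(1-x_i)x_{i+1}}\Big)\\
&\le\gamma+2\log\Big(1+\sqrt G\,\frac{1-x_i+x_{i+1}}{2}\Big).
\end{align*}
The numbers $1-x_i+x_{i+1}$ have average one. By the concavity of the
logarithm,
\begin{equation}
\frac{C_{sum}}{K}\le\frac\gamma2+\log\Big(1+\frac{\sqrt G}{2}\Big),
\end{equation}
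and the right side has the form (\ref{sym}).
\end{IEEEproof}

On these channels, for large $\SNR$, the outer bounds of \cite{ETW,ZY}
allow every user the rate
\begin{equation*}
\frac\gamma2+\frac12\log\frac{1+\SNR}{1+\INR}
=\Big(1-\frac\alpha2\Big)\log\SNR+o(1).
\end{equation*}
By Theorem~\ref{sym_theo}, this is asymptotically one bit too high. No
coding scheme can therefore be uniformly within less than one bit of those
bounds. For two users, related high-SNR approximations of the symmetric
capacity appear in \cite{Nam}.

\section{Concluding Remarks}

This paper bounds the gap between the Gaussian Han-Kobayashi region and
the capacity region of the cyclic interference channel by $0.662$ bit per
user, or $0.331$ bit per real dimension. The bound holds for any number of
users, including two, and in every interference regime. The best uniform
gap for the region $\RHK$ does not depend on $K$, and equals the constant
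$\Delta$ of the Zamir-Erez problem.

Two questions remain open. The first is the numerical value of $\Delta$,
which is determined here only to lie between $0.530$ and $0.662$ bit. Any
better bound on it carries over to the interference channel through
Theorems~\ref{gap_theo} and~\ref{tight_theo}. The second is how much the
gap can be reduced by power control or by non-Gaussian inputs, neither of
which is covered by Theorem~\ref{tight_theo}.

\begin{thebibliography}{99}

\bibitem{HK1981}
T.~S. Han and K.~Kobayashi, ``A new achievable rate region for the
interference channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~27, no.~1,
pp.~49--60, 1981.

\bibitem{Sato}
H.~Sato, ``The capacity of the Gaussian interference channel under strong
interference,'' \emph{IEEE Trans. Inf. Theory}, vol.~27, no.~6, 1981.

\bibitem{VVV}
V.~S. Annapureddy and V.~V. Veeravalli, ``Gaussian interference networks:
Sum capacity in the low-interference regime and new outer bounds on the
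capacity region,'' \emph{IEEE Trans. Inf. Theory}, vol.~55, no.~7, 2009.

\bibitem{Khandani}
A.~S. Motahari and A.~K. Khandani, ``Capacity bounds for the Gaussian
interference channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~55, no.~2,
2009.

\bibitem{Shang}
X.~Shang, G.~Kramer, and B.~Chen, ``A new outer bound and the
noisy-interference sum-rate capacity for Gaussian interference channels,''
\emph{IEEE Trans. Inf. Theory}, vol.~55, no.~2, 2009.

\bibitem{Chong}
H.-F. Chong, M.~Motani, H.~K. Garg, and H.~El~Gamal, ``On the
Han-Kobayashi region for the interference channel,'' \emph{IEEE Trans.
Inf. Theory}, vol.~54, no.~7, 2008.

\bibitem{ETW}
R.~H. Etkin, D.~N.~C. Tse, and H.~Wang, ``Gaussian interference channel
capacity to within one bit,'' \emph{IEEE Trans. Inf. Theory}, vol.~54,
no.~12, pp.~5534--5562, 2008.

\bibitem{TT}
E.~Telatar and D.~Tse, ``Bounds on the capacity region of a class of
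interference channels,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory},
2007.

\bibitem{Nam}
J.~Nam, ``On the high-SNR capacity of the Gaussian interference channel
and new capacity bounds,'' arXiv:1506.03324.

\bibitem{PW}
Y.~Polyanskiy and Y.~Wu, ``Wasserstein continuity of entropy and outer
bounds for interference channels,'' \emph{IEEE Trans. Inf. Theory},
vol.~62, no.~7, 2016, arXiv:1504.04419.

\bibitem{Somekh}
O.~Somekh, B.~M. Zaidel, and S.~Shamai, ``Sum rate characterization of
joint multiple cell-site processing,'' \emph{IEEE Trans. Inf. Theory},
vol.~53, no.~12, 2007.

\bibitem{ZY}
L.~Zhou and W.~Yu, ``On the capacity of the $K$-user cyclic Gaussian
interference channel,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2011,
arXiv:1103.5789.

\bibitem{ZYj}
L.~Zhou and W.~Yu, ``On the capacity of the $K$-user cyclic Gaussian
interference channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, no.~1,
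2013, arXiv:1010.1044.

\bibitem{ZE}
R.~Zamir and U.~Erez, ``A Gaussian input is not too bad,'' \emph{IEEE
Trans. Inf. Theory}, vol.~50, no.~6, pp.~1362--1367, 2004.

\bibitem{CostaEPI}
M.~H.~M. Costa, ``A new entropy power inequality,'' \emph{IEEE Trans. Inf.
Theory}, vol.~31, no.~6, pp.~751--760, 1985.

\bibitem{CostaIC}
M.~H.~M. Costa, ``On the Gaussian interference channel,'' \emph{IEEE
Trans. Inf. Theory}, vol.~31, no.~5, pp.~607--615, 1985.

\bibitem{Bustin}
R.~Bustin, H.~V. Poor, and S.~Shamai, ``The effect of maximal rate codes
on the interfering message rate,'' arXiv:1404.6690.

\bibitem{EGK}
A.~El~Gamal and Y.-H. Kim, \emph{Network Information Theory}. Cambridge
University Press, 2011.

\bibitem{GSV}
D.~Guo, S.~Shamai, and S.~Verd\'u, ``Mutual information and minimum
mean-square error in Gaussian channels,'' \emph{IEEE Trans. Inf. Theory},
vol.~51, no.~4, pp.~1261--1282, 2005.

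\end{thebibliography}

\end{document}
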